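\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\M}{\mathbf M}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\ov}{\overline}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Reducing submodules and symmetries of multipliers]{Reducing submodules of Hilbert modules and symmetries of multipliers}
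\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subseteq\C^n$ be a bounded symmetric domain, $\HH$ be the Hilbert module on $\Omega$ attached to a point of the continuous Wallach set and $\Phi$ be any family of multipliers of $\HH$ of generic rank $n$. We determine all joint reducing subspaces of $\M_\Phi$, and its unitary equivalence class, provided the parameter of each irreducible factor avoids an explicit finite set. The commutant of $\M_\Phi$ and $\M_\Phi^*$ is the twisted group von Neumann algebra of the group of symmetries of $\HH$ which fix $\Phi$. Two such families are unitarily equivalent only when their symbols differ by a biholomorphism. No properness, finite valence or boundary regularity is required of $\Phi$, and $\HH$ need not be subnormal. The same theorem holds for weighted Bergman modules with complete real analytic curvature on simply connected pseudoconvex domains. On the ball of dimension at least two we also treat the excluded parameters, among them those of the Hardy and Drury--Arveson modules, for symbols of finite type.
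\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a reproducing kernel Hilbert space of holomorphic functions on a bounded domain $\Omega\subseteq\C^n$, and let $\Phi=(\phi_i)_{i\in I}$ be a family of multipliers of $\HH$. A closed subspace is a \emph{joint reducing subspace} of $\M_\Phi=(M_{\phi_i})_{i\in I}$ if it is invariant under every $M_{\phi_i}$ and every $M_{\phi_i}^*$. These subspaces are the reducing submodules of $\HH$ over the algebra generated by $\Phi$. They are the ranges of the projections in the von Neumann algebra
\[
\VV(\Phi)=\{M_{\phi_i},M_{\phi_i}^*:i\in I\}'.
\]

Symmetries are the evident source of such subspaces. Call a biholomorphism $\gamma$ \emph{admissible} if $U_\gamma f=j_\gamma\cdot(f\circ\gamma)$ is unitary for some zero-free holomorphic function $j_\gamma$, and put
\[
G(\Phi)=\{\gamma\in{\rm Aut}(\Omega):\gamma\text{ is admissible and }\Phi\circ\gamma=\Phi\}.
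\]
Then $U_\gamma\in\VV(\Phi)$ for $\gamma\in G(\Phi)$. The question is what else $\VV(\Phi)$ contains.

For the two classical spaces on the disc it can contain much more. On the Hardy space the commutant was described for large classes of symbols by Thomson \cite{Th} and Cowen \cite{C1}; see \cite{Ab} for automorphic symbols and \cite{C2} for unitary equivalence. On the Bergman space, the dimension of $\VV(B)$ for a finite Blaschke product $B$ is the number of components of the Riemann surface of $B^{-1}\circ B$, whether or not $B$ has a symmetry \cite{DSZ,DPW}. This was extended to several variables, for proper maps and for maps holomorphic near $\ov\Omega$, in \cite{HZ,Ti}. Guo and Huang \cite{GH1} obtained group von Neumann algebras from covering maps acting on weighted Bergman spaces of the disc. Finite Blaschke products on other spaces are studied in \cite{GP,GLX}, and \cite{GH2} surveys the subject.

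Our starting point is the work of Biswas, Datta, Ghosh and Shyam Roy \cite{BDGS}, which continues \cite{BGMS}. They pose the problem for general analytic Hilbert modules, with the Wallach families on the polydisc and on matrix balls as leading examples. For a proper map which is factored by a finite pseudoreflection group preserving the kernel, they construct reducing submodules from the representations of the group. This gives a lower bound for $\VV(\Phi)$. It does not decide whether there are further reducing submodules, and it does not apply to a map which is not a Galois covering.

We determine $\VV(\Phi)$ for every \emph{nondegenerate} family, that is, every family containing $n$ functions whose jacobian is not identically zero. We do so for two classes of modules.

\begin{enumerate}[leftmargin=*]
\item[(A)] The weighted Bergman spaces $\mathbb A^2(\Omega,\omega)$. Here $\Omega$ is bounded, simply connected and pseudoconvex, $\omega>0$ is real analytic, and $-i\ddb\log\omega$ is a complete K\"ahler metric. Every such domain carries weights of this kind, namely the negative powers of the volume density of its complete K\"ahler--Einstein metric \cite{MY}.
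\item[(B)] The spaces $\HH^{(\lambda)}$ with kernel $\prod_i\Delta_i(z_i,w_i)^{-\lambda_i}$ on a product $\prod_i\Omega_i$ of irreducible bounded symmetric domains. Here $\lambda_i$ lies in the continuous Wallach set of $\Omega_i$ and outside the finite set $\mathcal E(\Omega_i)$ given in \eqref{exc}. For the disc $\mathcal E=\{1,2\}$, and for the ball of $r\times s$ matrices $\mathcal E=\{1,\ldots,r+s\}$.
\end{enumerate}

\begin{thm}\label{main}
Let $\HH$ and $\HH'$ be Hilbert modules on $\Omega,\Omega'\subseteq\C^n$, both of class {\rm(A)} or both of class {\rm(B)}. Let $\Phi=(\phi_i)_{i\in I}$ and $\Psi=(\psi_i)_{i\in I}$ be nondegenerate families of multipliers of $\HH$ and $\HH'$, respectively.
\begin{enumerate}
\item The group $G(\Phi)$ is countable and $\VV(\Phi)=\{U_\gamma:\gamma\in G(\Phi)\}''$. This algebra is isomorphic to the twisted group von Neumann algebra $L_\sigma(G(\Phi))$, where $\sigma$ is the cocycle of the projective representation $\gamma\mapsto U_{\gamma^{-1}}$.
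\item The following are equivalent:
\begin{enumerate}
\item some nonzero bounded operator intertwines $\M_\Phi$ with $\M_\Psi$ and $\M_\Phi^*$ with $\M_\Psi^*$;
\item $\M_\Phi$ and $\M_\Psi$ are unitarily equivalent;
\item $\Psi=\Phi\circ\gamma$ for an admissible biholomorphism $\gamma:\Omega'\to\Omega$.
\end{enumerate}
\end{enumerate}
\end{thm}

The contents of the paper are as follows.

\begin{enumerate}[leftmargin=*]
\item[1.] {\sf Localization}. When the inner product of $\HH$ is an integral of derivatives, integration by parts produces a density $h$ on $\Omega$. It may be negative, and it may fail to be integrable. We show that operators in $\VV(\Phi)$ nevertheless respect the curvature of $h$ (Theorem \ref{local}). In Section \ref{real} we realize the modules of both classes in this form.

\item[2.] {\sf Reducing submodules and unitary equivalence}. Every $T\in\VV(\Phi)$ has a Fourier expansion over $G(\Phi)$, and this yields Theorem \ref{main}. In particular, a multiplier belongs to the von Neumann algebra generated by $\M_\Phi$ exactly when it is $G(\Phi)$-invariant.

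\item[3.] {\sf The excluded parameters on the ball}. For $n\geq2$ and symbols of finite type, the description of $\VV(\Phi)$ holds on $\B_n$ for every $\lambda>0$ (Theorem \ref{ball}). This covers all nondegenerate maps $\B_n\to\C^n$ which are holomorphic near the closed ball, on the Hardy and Drury--Arveson modules in particular.

\item[4.] {\sf Proper maps}. In class (B) the lower bound of \cite{BDGS} is exact, and the count extends to proper maps which are not Galois. On the disc, a finite Blaschke product without symmetry is irreducible for every $\lambda\ne1,2$. Thus the Hardy and Bergman spaces are the only members of their scale on which $\VV(\phi)$ can be larger than the algebra of symmetries.
\end{enumerate}

We do not settle the excluded parameters for arbitrary symbols. On the disc the theorem is false at both of them. It is also false for degenerate families, see Section \ref{last}.

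A few words on the method and its sources are in order. For Bergman spaces, local formulae for operators in $\VV(\Phi)$ are obtained from the underlying measure \cite{DSZ,GH1,HZ}. Many modules of class (B) have no such measure; an example is $0<\lambda<1$ on the disc. We use instead a distribution on the target of $\Phi$, in the spirit of the Jordan operators of Helton \cite{He} and the Sobolev space models of Putinar \cite{Pu}. We apply it to sections of the sheaf model of Eschmeier and Putinar \cite{EP}, among which we find sections carried by a single sheet of $\Phi$. For modules of rank one, curvature is the classical invariant of Cowen and Douglas \cite{CD}. The point here is that the curvature of the density can be recovered one sheet at a time, even when there are infinitely many sheets.

\section{Preliminaries}

\subsection{Hilbert modules}
By a \emph{Hilbert module} on a bounded domain $\Omega$ we mean a nonzero Hilbert space $\HH\subseteq\OO(\Omega)$ with a reproducing kernel $K$, viewed as a module over its multipliers. We write $K_z=K(\cdot,z)$. Multipliers are bounded functions, since $M_\phi^*K_z=\ov{\phi(z)}K_z$.

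For families $\Phi$ and $\Psi$ of multipliers of $\HH$ and $\HH'$, let $\VV(\Phi,\Psi)$ be the space of bounded operators $T:\HH\to\HH'$ such that
\[
TM_{\phi_i}=M_{\psi_i}T\quad\text{and}\quad T^*M_{\psi_i}=M_{\phi_i}T^*\qquad(i\in I).
\]
Thus $\VV(\Phi)=\VV(\Phi,\Phi)$. These relations pass to polynomials in the symbols.

\subsection{Admissible maps}
A biholomorphism $\gamma:\Omega'\to\Omega$ and a zero-free $j_\gamma\in\OO(\Omega')$ define a unitary $U_\gamma:\HH\to\HH'$ if and only if
\begin{equation}\label{cocycle}
K'(z,w)=j_\gamma(z)K(\gamma z,\gamma w)\ov{j_\gamma(w)}.
\end{equation}
So $j_\gamma$ is unique up to a unimodular constant. We fix one for each admissible $\gamma$, with $U_{\rm id}=I$. Suppose that $\Omega'$ is simply connected and that the kernels are positive on the diagonal. Then, by polarization, $\gamma$ is admissible if and only if
\begin{equation}\label{adm}
\gamma^*\ddb\log K(z,z)=\ddb\log K'(z,z).
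\end{equation}

The product $U_\gamma U_\delta$ is a unimodular multiple of $U_{\delta\circ\gamma}$. Hence $\gamma\mapsto U_{\gamma^{-1}}$ is a projective representation of $G=G(\Phi)$, with some cocycle $\sigma$. The algebra $L_\sigma(G)$ is generated by the left regular $\sigma$-representation on $\ell^2(G)$. If $\{U_\gamma\}''$ has a faithful normal state vanishing on $U_\gamma$ for all $\gamma\neq{\rm id}$, then the GNS construction identifies it with $L_\sigma(G)$.

\subsection{Sheets}
Let $\Phi$ be a nondegenerate $n$-tuple of multipliers of $\HH$. A point is \emph{regular} if the jacobian $J_\Phi$ does not vanish there. The regular points form a dense connected open set.

Let $W\subseteq\C^n$ be a polydisc. A \emph{sheet} over $W$ is the image $V=s(W)$ of a holomorphic map $s:W\to\Omega$ with $\Phi\circ s={\rm id}$. It is open and connected, and it equals $\{z\in\Phi^{-1}(W):s(\Phi(z))=z\}$. Hence it is a connected component of $\Phi^{-1}(W)$. Other components need not be sheets.

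A holomorphic function $F:W\to\HH$ determines a holomorphic function on $\Phi^{-1}(W)$ by
\[
F^\Phi(z)=\big(F(\Phi(z))\big)(z).
\]
We call $F$ an \emph{indicator} of the sheet $V$ if $F^\Phi$ equals $1$ on $V$ and $0$ on $\Phi^{-1}(W)\setminus V$. The restriction of an indicator to a smaller polydisc is again an indicator.

\begin{defn}
The module $\HH$ is \emph{separating at} $u\in\Omega$ if, for every $n$-tuple $\Phi$ of multipliers with $J_\Phi(u)\ne0$, some sheet containing $u$ has an indicator. It is \emph{separating} if this holds at every point.
\end{defn}

If $F$ is an indicator of a sheet containing $u$, then $g_u=F(\Phi(u))\in\HH$ satisfies
\begin{equation}\label{gu}
g_u(u)=1,\qquad g_u=0\ \text{ on }\ \Phi^{-1}(\Phi(u))\setminus\{u\}.
\end{equation}

\subsection{Bounded symmetric domains}
The following facts are in \cite{FK}, unless another source is given. Let $\Omega$ be an irreducible bounded symmetric domain in its circled realization. Let $r$ be its rank, $a,b$ its characteristic multiplicities and $p=(r-1)a+b+2$ its genus. The Jordan triple determinant $\Delta(z,w)$ is a polynomial in $z$ and $\bar w$. The function $\Delta(z,z)$ is positive on $\Omega$ and zero on $\partial\Omega$, and the Bergman kernel is a constant multiple of $\Delta^{-p}$.

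The polynomials split into spaces $\PP_\mm$, indexed by the partitions $\mm=(m_1\geq\cdots\geq m_r\geq0)$. These spaces are orthogonal for the Fischer inner product $\inner\cdot\cdot_F$, in which $\partial_i$ is adjoint to multiplication by $z_i$. If $K_\mm$ is the Fischer kernel of $\PP_\mm$, then
\begin{equation}\label{FK}
\Delta(z,w)^{-\lambda}=\sum_\mm(\lambda)_\mm K_\mm(z,w),\qquad(\lambda)_\mm=\prod_{j=1}^r\big(\lambda-\tfrac a2(j-1)\big)_{m_j},
\end{equation}
for every $\lambda\in\C$. The \emph{continuous Wallach set} is the half-line $\lambda>(r-1)a/2$. For such $\lambda$, the function $\Delta^{-\lambda}$ is the kernel of a Hilbert module $\HH^{(\lambda)}$. Polynomials are dense in it, and
\[
\inner fg_\lambda=\sum_\mm\inner{f_\mm}{g_\mm}_F/(\lambda)_\mm .
\]
The coordinate functions are multipliers of $\HH^{(\lambda)}$ \cite{AZ,BM}. Moreover $z_i\PP_\mm\subseteq\bigoplus_j\PP_{\mm+e_j}$ and $\partial_i\PP_\mm\subseteq\bigoplus_j\PP_{\mm-e_j}$ \cite{Up}.

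For $\lambda>p-1$ the inner product is that of $L^2\big(c(\lambda)\Delta(z,z)^{\lambda-p}dV\big)$. The constant $c(\lambda)$ is a quotient of Gindikin gamma functions, which simplifies to the polynomial
\[
c(\lambda)=c_0\prod_{j=1}^r\big(\lambda-p+1+\tfrac a2(j-1)\big)_{1+b+(r-j)a},\qquad c_0>0.
\]
The excluded set consists of $p$ and the zeros of this polynomial:
\begin{equation}\label{exc}
\mathcal E(\Omega)=\{p\}\cup\big\{1+\tfrac a2(j-1)+k:\ 1\leq j\leq r,\ k=0,1,\ldots,b+(r-j)a\big\}.
\end{equation}
Finally, for small $z,\zeta,w$ we have the addition formula \cite[\S16]{Lo}
\begin{equation}\label{add}
\Delta(z+\zeta,w)=\Delta(z,w)\,\Delta(\zeta,w^z),
\end{equation}
where $w^z$ is the quasi-inverse.

\section{A localization theorem}

\begin{defn}
A Hilbert module $\HH$ is of \emph{Sobolev type} if there are a smooth function $\omega>0$ on $\Omega$ and finitely many differential operators $D_i,E_i$ in $\partial_1,\ldots,\partial_n$, with holomorphic coefficients, which map $\HH$ boundedly into $L^2(\omega\,dV)$ and satisfy
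\[
\inner fg=\sum_i\int_\Omega D_if\,\ov{E_ig}\;\omega\,dV\qquad(f,g\in\HH).
\]
\end{defn}

We fix such a representation and put $\Lambda=\omega\sum_iD_i\ov{E_i}$, where $\ov{E_i}$ is the conjugate operator in $\bar\partial_1,\ldots,\bar\partial_n$. Then $\inner fg=\int_\Omega\Lambda(f\bar g)\,dV$. The \emph{density} of $\HH$ is the smooth function $h$ obtained by applying the formal transpose of $\Lambda$ to the constant $1$. It is characterized by
\begin{equation}\label{density}
\int_\Omega\Lambda\xi\,dV=\int_\Omega\xi\,h\,dV\qquad\big(\xi\in C_c^\infty(\Omega)\big).
\end{equation}
This identity need not hold for $\xi=f\bar g$, where the right side may diverge.

\begin{thm}\label{local}
Let $\HH,\HH'$ be separating modules of Sobolev type on $\Omega,\Omega'\subseteq\C^n$, with zero-free densities $h,h'$. Let $\Phi,\Psi$ be nondegenerate $n$-tuples of multipliers and $T\in\VV(\Phi,\Psi)$. Let $F'$ be an indicator of a sheet $V'$ of $\Psi$ over $W$, and put $k=(T^*F')^\Phi$.
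\begin{enumerate}
\item For $f\in\HH$ and $\chi\in C_c^\infty(W)$,
\begin{equation}\label{rep}
\int_{V'}(\chi\circ\Psi)\,(Tf)\,h'\,dV=\int_{\Phi^{-1}(W)}\Lambda\big((\chi\circ\Phi)f\bar k\big)\,dV,
\end{equation}
and the right side converges absolutely. If $T\ne0$, then $k$ takes a nonzero value.
\item Let $u\in\Phi^{-1}(W)$ be regular and let $z\in V'$ satisfy $\Psi(z)=\Phi(u)$. Let $\gamma$ be the germ of biholomorphism with $\gamma(z)=u$ and $\Phi\circ\gamma=\Psi$. There is a holomorphic function $k'$ near $z$ such that
\begin{equation}\label{key}
k'\,h'=\ov{k\circ\gamma}\;(h\circ\gamma)\,|J_\gamma|^2.
\end{equation}
If $k(u)\neq0$, then $\gamma^*\ddb\log|h|=\ddb\log|h'|$.
\end{enumerate}
\end{thm}

The proof rests on the next lemma. For $\chi\in C_c^\infty(W)$ and holomorphic $F_1,F_2:W\to\HH$, set
\[
[F_1,F_2]_\chi=\int_{\Phi^{-1}(W)}\Lambda\big((\chi\circ\Phi)\,F_1^\Phi\,\ov{F_2^\Phi}\big)\,dV.
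\]
Define $[\cdot,\cdot]'_\chi$ in the same way from $\HH'$ and $\Psi$.

\begin{lem}\label{pairing}
This integral converges absolutely. If $T\in\VV(\Phi,\Psi)$, then
\[
[TF,F']'_\chi=[F,T^*F']_\chi
\]
for all holomorphic $F:W\to\HH$ and $F':W\to\HH'$.
\end{lem}

\begin{proof}
Let $q$ bound the orders of $\Lambda$ and $\Lambda'$, and let $X$ be a closed ball containing $\Phi(\Omega)$ and $\Psi(\Omega')$.

We begin with constant functions $f,g\in\HH$ and any $\chi\in C^\infty(\C^n)$, integrating over all of $\Omega$. The value of $\Lambda((\chi\circ\Phi)f\bar g)$ at a point $z$ does not change if $\chi$ is replaced by its Taylor polynomial of order $q$ at $\Phi(z)$. Write this polynomial in terms of the monomials $w^\alpha\bar w^\beta$. Its coefficients are at most $C\|\chi\|_{C^q(X)}$, with $C$ independent of $z$. Therefore, pointwise on $\Omega$,
\[
\big|\Lambda\big((\chi\circ\Phi)f\bar g\big)\big|\leq C\|\chi\|_{C^q(X)}\sum_{|\alpha|+|\beta|\leq q}\ \sum_i|D_i(\Phi^\alpha f)|\,|E_i(\Phi^\beta g)|\,\omega .
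\]
Each $\Phi^\alpha$ is a multiplier, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{est}
\int_\Omega\big|\Lambda\big((\chi\circ\Phi)f\bar g\big)\big|\,dV\leq C_1\|\chi\|_{C^q(X)}\|f\|\,\|g\|.
\end{equation}
For $\chi=w^\alpha\bar w^\beta$, $f\in\HH$ and $g\in\HH'$ we have
\[
[Tf,g]'_\chi=\inner{\Psi^\alpha Tf}{\Psi^\beta g}=\inner{\Phi^\alpha f}{\Phi^\beta T^*g}=[f,T^*g]_\chi .
\]
Polynomials in $w,\bar w$ are dense in $C^q(X)$. By \eqref{est}, the equality of the two outer terms holds for every $\chi$.

Now let $\chi\in C_c^\infty(W)$, and let $w_0$ be the centre of $W$. Expand $F_1=\sum(w-w_0)^\alpha f_\alpha$ and $F_2=\sum(w-w_0)^\beta g_\beta$, and put $\chi_{\alpha\beta}=\chi\,(w-w_0)^\alpha\ov{(w-w_0)^\beta}$. Since $\chi$ has compact support in $W$, the Cauchy estimates give
\[
\sum_{\alpha,\beta}\|\chi_{\alpha\beta}\|_{C^q(X)}\|f_\alpha\|\,\|g_\beta\|<\infty .
\]
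The series for $F_1^\Phi$ and $F_2^\Phi$ converge locally uniformly on $\Phi^{-1}(W)$, with all derivatives. So \eqref{est} shows that the integral converges absolutely and that $[F_1,F_2]_\chi=\sum[f_\alpha,g_\beta]_{\chi_{\alpha\beta}}$. The identity for $T$ follows term by term.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{local}}]
The function $(\chi\circ\Psi)(Tf)\ov{(F')^\Psi}$ has compact support in $V'$. By \eqref{density}, the left side of \eqref{rep} is $[Tf,F']'_\chi$. The right side is $[f,T^*F']_\chi$. So Lemma \ref{pairing} gives \eqref{rep}. If $k$ has no nonzero value, then every $Tf$ vanishes on $V'$, and $T=0$.

For (2), choose a polydisc $W_1\subseteq W$ and an indicator $F$ of a sheet $V_1\ni u$ of $\Phi$ over $W_1$. Put $k'=(TF)^\Psi$. For $\chi\in C_c^\infty(W_1)$, each side of $[TF,F']'_\chi=[F,T^*F']_\chi$ contains an indicator. Hence \eqref{density} applies to both sides, and
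\[
\int_{V'}(\chi\circ\Psi)\,k'h'\,dV=\int_{V_1}(\chi\circ\Phi)\,\bar k\,h\,dV.
\]
Change variables by $\gamma$ on the right. Since $\chi$ is arbitrary, we get \eqref{key}. If $k(u)\neq0$, then $k'(z)\ne0$. In that case $\log|h'|-\log|h\circ\gamma|=\log|J_\gamma^2\,(k\circ\gamma)/k'|$ is pluriharmonic near $z$.
\end{proof}

\section{Realization as separating modules of Sobolev type}\label{real}

\begin{thm}\label{realize}
\leavevmode
\begin{enumerate}
\item Every module of class {\rm(A)} or {\rm(B)} is separating and of Sobolev type, with a zero-free density.
\item Let $\HH,\HH'$ belong to the same class. A germ of biholomorphism $\gamma$ from $\Omega'$ to $\Omega$ with $\gamma^*\ddb\log|h|=\ddb\log|h'|$ extends to an admissible biholomorphism $\Omega'\to\Omega$. If $\HH=\HH'$, then
\begin{equation}\label{transform}
(h\circ\gamma)|J_\gamma|^2=|j_\gamma|^2h.
\end{equation}
\end{enumerate}
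\end{thm}

Class (B) requires three lemmas. The operators in the first are of the kind introduced by Yan \cite{Y}; we include the short derivation.

\begin{lem}\label{sob}
Let $\Omega$ be irreducible and $\lambda>(r-1)a/2$. Then $\HH^{(\lambda)}$ is of Sobolev type, with density $c(\lambda)\Delta(z,z)^{\lambda-p}$.
\end{lem}

\begin{proof}
For a partition $\nn$, take the $\PP_\nn$-component of the Taylor series of $\zeta\mapsto f(z+\zeta)$, and let $(Q_\nn f)(z)$ be its value at $\zeta=-z$. Then $Q_\nn$ is a holomorphic differential operator with polynomial coefficients. Fix an integer $\ell$ with $2\ell>p-1$, and put
\[
D_\lambda=\sum_\nn\frac{(-\ell)_\nn}{(\lambda)_\nn}\,Q_\nn .
\]
The sum is finite, because $(-\ell)_\nn=0$ when $n_1>\ell$. For small $z,w$, formulae \eqref{FK} and \eqref{add} give
\begin{align*}
\big(D_\lambda\Delta(\cdot,w)^{-\lambda}\big)(z)&=\Delta(z,w)^{-\lambda}\sum_\nn(-\ell)_\nn K_\nn(-z,w^z)\\
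&=\Delta(z,w)^{-\lambda}\Delta(-z,w^z)^\ell=\Delta(z,w)^{-\lambda-\ell}.
\end{align*}
Comparing components in $w$, we see that $D_\lambda$ acts on $\PP_\mm$ by the scalar $(\lambda+\ell)_\mm/(\lambda)_\mm$. Hence, for polynomials,
\begin{equation}\label{yan}
\inner fg_\lambda=\inner{D_\lambda f}{D_{\lambda+\ell}\,g}_{\lambda+2\ell}.
\end{equation}
As a map from $\HH^{(\lambda)}$ to $\HH^{(\lambda+2\ell)}$, the operator $D_\lambda$ multiplies squared norms on $\PP_\mm$ by
\[
\frac{(\lambda+\ell)_\mm^2}{(\lambda)_\mm(\lambda+2\ell)_\mm},
\]
and $D_{\lambda+\ell}$ multiplies them by the reciprocal. Both quantities are bounded in $\mm$. Indeed, for $x>0$ the ratio $(x+\ell)_m^2/\big((x)_m(x+2\ell)_m\big)$ has a positive limit as $m\to\infty$. So both operators are bounded, and \eqref{yan} is a representation of Sobolev type with $\omega=c(\lambda+2\ell)\Delta(z,z)^{\lambda+2\ell-p}$.

Let $h_\lambda$ be its density, and keep $\ell$ fixed. For large $\lambda$, the function $\omega$ extended by zero has as many continuous derivatives on $\C^n$ as we need. So $h_\lambda$ is continuous on $\ov\Omega$, and integration by parts gives
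\[
\int_\Omega f\bar g\,h_\lambda\,dV=\inner fg_\lambda=c(\lambda)\int_\Omega f\bar g\,\Delta(z,z)^{\lambda-p}\,dV
\]
for all polynomials $f,g$. By the Stone--Weierstrass theorem, $\Delta(z,z)^{p-\lambda}h_\lambda(z)=c(\lambda)$ for large $\lambda$. For fixed $z\in\Omega$, the left side is a rational function of $\lambda$, by the definition of $h_\lambda$. The identity therefore holds throughout the continuous Wallach set.
\end{proof}

The next lemma is a Hilbert space form of the classical construction of a Hefer determinant. It avoids division in the multiplier algebra. Suppose that $1\in\HH$ and that the coordinates are multipliers. For $0\leq m\leq n$, let $\mathcal C_m$ be the space of holomorphic $m$-forms with coefficients in $\HH$, and let $\mathcal C_{-1}=\C$. Define $\delta_u:\mathcal C_m\to\mathcal C_{m-1}$ to be contraction with $\sum(z_i-u_i)\partial_i$ if $m\geq1$, and evaluation at $u$ if $m=0$.

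\begin{lem}\label{koszul}
Suppose that there are bounded operators $S:\mathcal C_m\to\mathcal C_{m+1}$ with $\delta_{u_0}S+S\delta_{u_0}=I$. Then $\HH$ is separating at $u_0$.
\end{lem}

\begin{proof}
The operator $A_u=\delta_uS+S\delta_u$ depends holomorphically on $u$ and commutes with $\delta_u$. It is invertible for $u$ near $u_0$. If $\delta_uy=0$, then $x=SA_u^{-1}y$ solves $\delta_ux=y$.

Let $J_\Phi(u_0)\neq0$. For $L=\{i_1<\cdots<i_m\}\subseteq\{1,\ldots,n\}$ we construct $x_L^u\in\mathcal C_m$, holomorphic in $u$, such that $x_\emptyset^u=1$ and
\begin{equation}\label{zigzag}
\delta_ux_L^u=\sum_{t=1}^m(-1)^{t-1}\big(\phi_{i_t}-\phi_{i_t}(u)\big)\,x^u_{L\setminus\{i_t\}}.
\end{equation}
This is possible by induction on $m$, because $\delta_u$ annihilates the right side. For $m=1$ that side vanishes at $u$, and for $m\geq2$ the terms cancel in pairs.

Contraction with $\sum(z_i-u_i)\partial_i$ is injective on constant forms of positive degree. So comparing terms of first order at $u$ in \eqref{zigzag} gives, by induction,
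\[
x_L^u(u)=(d\phi_{i_1}\wedge\cdots\wedge d\phi_{i_m})(u).
\]
Write $x^u_{\{1,\ldots,n\}}=e_u\,dz_1\wedge\cdots\wedge dz_n$. Then $e_u(u)=J_\Phi(u)$. By \eqref{zigzag}, $e_u(z)=0$ whenever $z\neq u$ and $\Phi(z)=\Phi(u)$. If $s$ is a local inverse of $\Phi$ through $u_0$, then $F(w)=e_{s(w)}/J_\Phi(s(w))$ is an indicator.
\end{proof}

\begin{lem}\label{sep}
Every module of class {\rm(B)} is separating.
\end{lem}

\begin{proof}
Let $N=\sum z_i\partial_i$. We claim that $\partial_i(N+1)^{-1}$ is bounded. It is enough to treat an irreducible factor. For $g\in\PP_\mm$, comparison of $\inner\cdot\cdot_\lambda$ with the Fischer product gives
\[
(\partial_ig)_{\mm-e_j}=\big(\lambda+m_j-1-\tfrac a2(j-1)\big)\,(M_{z_i}^*g)_{\mm-e_j}.
\]
The scalar lies between $0$ and $\lambda+|\mm|$. For fixed $j$ the spaces $\PP_{\mm-e_j}$ are mutually orthogonal. Hence $\|\partial_if\|\leq r\|M_{z_i}\|\,\|(N+\lambda)f\|$, which proves the claim.

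On $m$-forms, Cartan's formula expresses $N+m$ as the anticommutator of $d$ with contraction by $\sum z_i\partial_i$. Put $S=d\,(N+m)^{-1}$ on $\mathcal C_m$, where $N^{-1}$ is taken to be zero on constants. On $\mathcal C_{-1}$ let $S$ be the inclusion of the constants. By the claim, $S$ is bounded, and $\delta_0S+S\delta_0=I$. So $\HH$ is separating at $0$, by Lemma \ref{koszul}.

Given $u$, choose $\gamma$ in the identity component of ${\rm Aut}(\Omega)$ with $\gamma(0)=u$. It preserves the Bergman metric of each factor, so it is admissible by \eqref{adm}. Let $F_0$ be an indicator of a sheet $s_0(W)\ni0$ of $\Phi\circ\gamma$. Then $w\mapsto j_\gamma(s_0(w))\,U_\gamma^{-1}F_0(w)$ is an indicator of the sheet $\gamma(s_0(W))$ of $\Phi$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{realize}}]
A germ of isometry between complete, simply connected, real analytic Riemannian manifolds extends to a global isometry \cite[Ch.~VI, \S6]{KN}. For K\"ahler manifolds, the extension of a holomorphic germ is holomorphic, by real analyticity.

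\emph{Class} (A). The module is of Sobolev type with $D_1=E_1=I$ and $h=\omega$. Let $V\Subset\Omega$ be a sheet of $\Phi$ over $W$. The domain
\[
Y=\{(\xi,z)\in\C^n\times\Omega:\xi+\Phi(z)\in W\}
\]
is bounded. It is pseudoconvex, being biholomorphic to $W\times\Omega$. Its slice $\xi=0$ is $\Phi^{-1}(W)$, on which the characteristic function of $V$ is holomorphic and square integrable for $\omega$. Since $-\log\omega$ is plurisubharmonic, the Ohsawa--Takegoshi theorem \cite{OT} extends this function to some $\widetilde F\in\mathbb A^2(Y,\omega(z))$. Then $F(w)(z)=\widetilde F(w-\Phi(z),z)$ belongs to $\mathbb A^2(W\times\Omega,\omega(z))$. So $F$ is a holomorphic $\HH$-valued function on $W$, and it is an indicator of $V$. This proves (1).

A germ as in (2) is an isometry of the given complete metrics, so it extends. As $\Omega'$ is simply connected, $(\omega\circ\gamma)|J_\gamma|^2=|j|^2\omega'$ for a zero-free holomorphic $j$. A change of variables shows that $f\mapsto j\cdot(f\circ\gamma)$ is unitary. This gives admissibility and \eqref{transform}.

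\emph{Class} (B). Taking tensor products in Lemma \ref{sob} shows that $\HH$ is of Sobolev type, with
\begin{equation}\label{hBK}
h(z)=\kappa\,B_\Omega(z,z)/K(z,z).
\end{equation}
Here $B_\Omega$ is the Bergman kernel, and the constant $\kappa$ is nonzero by \eqref{exc}. Together with Lemma \ref{sep}, this proves (1).

The complex Hessian of $\log|h|$ is block diagonal. Its $i$-th block is $1-\lambda_i/p_i$ times the Bergman metric of $\Omega_i$, and $\lambda_i\neq p_i$. On a homogeneous domain the determinant of the Bergman metric is a constant multiple of the Bergman kernel. So the determinant of this Hessian is a nonzero constant multiple of $B_\Omega(z,z)$.

For a germ as in (2), taking determinants shows that $B_{\Omega'}(z,z)$ is a constant multiple of $|J_\gamma(z)|^2B_\Omega(\gamma z,\gamma z)$. Thus $\gamma$ is an isometry of the Bergman metrics, and it extends. By \eqref{hBK} it satisfies \eqref{adm}, so it is admissible. Finally, \eqref{transform} follows from \eqref{cocycle}, \eqref{hBK} and the transformation rule for $B_\Omega$.
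\end{proof}

\section{Reducing submodules of multiplication operators}

Throughout this section $\HH$ is of class (A) or (B). Let $\Phi$ be a nondegenerate $n$-tuple of multipliers and $G=G(\Phi)$. The group $G$ preserves the set of regular points. It acts freely on that set, because $\Phi$ is injective near each regular point. A fibre contains at most countably many regular points, so $G$ is countable.

\begin{prop}\label{fourier}
For every $T\in\VV(\Phi)$ there are unique scalars $t_\gamma$, $\gamma\in G$, such that
\begin{equation}\label{exp}
(Tf)(z)=\sum_{\gamma\in G}t_\gamma\,(U_\gamma f)(z),\qquad(T^*f)(z)=\sum_{\gamma\in G}\bar t_\gamma\,(U_\gamma^*f)(z)
\end{equation}
for all $f\in\HH$ and all regular $z$. Both series converge absolutely. If $TM_\phi=M_\psi T$ for two multipliers $\phi,\psi$, then $\psi=\phi\circ\gamma$ whenever $t_\gamma\neq0$.
\end{prop}

\begin{proof}
Let $F$ be an indicator of a sheet $V$ over $W$, and put $k=(T^*F)^\Phi$. The sets $\gamma(V)$, $\gamma\in G$, are distinct sheets over $W$.

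Suppose that $k$ does not vanish identically on some component of $\Phi^{-1}(W)$. Choose a regular point $u$ of that component with $k(u)\neq0$. By Theorems \ref{local} and \ref{realize}, there is $\gamma\in G$ which satisfies \eqref{transform} and carries a point of $V$ to $u$. So the component is $\gamma(V)$. Equations \eqref{key} and \eqref{transform} give
\[
k'/j_\gamma=\ov{j_\gamma\cdot(k\circ\gamma)}
\]
on an open subset of $V$. The left side is holomorphic and the right side is antiholomorphic, so both are constant. We conclude that $k$ vanishes outside $\bigcup_\gamma\gamma(V)$, and that there are constants $t_\gamma$ with
\begin{equation}\label{coef}
j_\gamma\cdot(k\circ\gamma)=\bar t_\gamma\quad\text{on }V.
\end{equation}

Split the right side of \eqref{rep} over the sheets $\gamma(V)$. The resulting series converges absolutely, and on each sheet the integrand has compact support. By \eqref{density}, \eqref{transform} and \eqref{coef},
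\[
\int_V(\chi\circ\Phi)(Tf)\,h\,dV=\sum_\gamma\int_{\gamma(V)}(\chi\circ\Phi)f\bar k\,h\,dV=\sum_\gamma t_\gamma\int_V(\chi\circ\Phi)(U_\gamma f)\,h\,dV.
\]
Given $z\in V$, choose $\chi$ so that $(\chi\circ\Phi)h$, on $V$, is a radial bump function of integral one centred at $z$. The mean value property gives the first formula in \eqref{exp} on $V$.

Applying this formula to a function $g_{\gamma z}$ as in \eqref{gu}, we get
\begin{equation}\label{unique}
t_\gamma\,j_\gamma(z)=(Tg_{\gamma z})(z).
\end{equation}
So the coefficients at $z$ are unique and do not depend on the sheet chosen. They are locally constant on the connected set of regular points, hence constant.

Let $t^*_\gamma$ be the coefficients of $T^*$ in the first formula. Take $z\in V$ and $g=F(\Phi(z))$. Expanding $T^*g$ at the point $\gamma z$ leaves one term, so \eqref{coef} gives
\[
t^*_{\gamma^{-1}}(U_{\gamma^{-1}}g)(\gamma z)=(T^*g)(\gamma z)=k(\gamma z)=\bar t_\gamma/j_\gamma(z)=\bar t_\gamma\,(U_\gamma^*g)(\gamma z).
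\]
Since $U_{\gamma^{-1}}$ is a scalar multiple of $U_\gamma^*$, it follows that $t^*_{\gamma^{-1}}U_{\gamma^{-1}}=\bar t_\gamma U_\gamma^*$. This is the second formula.

Finally, let $TM_\phi=M_\psi T$. Apply both sides to $g_{\gamma z}$ and evaluate at $z$. This gives $t_\gamma\,\phi(\gamma z)=t_\gamma\,\psi(z)$ for every regular $z$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}(1)}]
Now let $\Phi$ be a nondegenerate family, and choose a nondegenerate $n$-tuple $\Phi_0$ in it. Then $G=G(\Phi)\subseteq G(\Phi_0)$ is countable. Let $T\in\VV(\Phi)\subseteq\VV(\Phi_0)$. By the last assertion of Proposition \ref{fourier}, its coefficients vanish outside $G$.

Let $A$ commute with every $U_\gamma$, $\gamma\in G$. For regular points $z,z'$ of $\Phi_0$, the two formulae in \eqref{exp} give
\begin{align*}
\inner{TAK_{z'}}{K_z}&=\sum_\gamma t_\gamma\inner{U_\gamma AK_{z'}}{K_z}=\sum_\gamma t_\gamma\inner{K_{z'}}{U_\gamma^*A^*K_z}\\
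&=\inner{K_{z'}}{T^*A^*K_z}=\inner{ATK_{z'}}{K_z}.
\end{align*}
These kernel functions span a dense subspace, so $TA=AT$. Hence $\VV(\Phi)\subseteq\{U_\gamma:\gamma\in G\}''$. The opposite inclusion is clear.

Fix a regular point $z$, and put $\tau(T)=\inner{Tg_z}{K_z}$. This is a normal functional on $\VV(\Phi)$, with $\tau(I)=1$ and $\tau(U_\gamma)=0$ for $\gamma\neq{\rm id}$. So $\tau$ is positive and tracial on the $*$-algebra spanned by the $U_\gamma$. By the Kaplansky density theorem it is a normal tracial state on $\VV(\Phi)$.

By \eqref{exp}, $t_\gamma=\tau(TU_\gamma^*)$, and hence $|t_\gamma|^2\leq\tau(T^*T)$. If $\tau(T^*T)=0$, all coefficients vanish and $T=0$. Thus $\tau$ is faithful, and $\VV(\Phi)\cong L_\sigma(G)$.
\end{proof}

The double commutant theorem now gives the following.

\begin{cor}\label{galois}
Let $\Phi$ be a nondegenerate family of multipliers. Then $\M_\Phi$ is irreducible if and only if $G(\Phi)$ is trivial. For a multiplier $\phi$, the operator $M_\phi$ belongs to the von Neumann algebra generated by $\M_\Phi$ if and only if $\phi$ is $G(\Phi)$-invariant.
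\end{cor}

\subsection{On unitary equivalence}

\begin{proof}[\textbf{Proof of Theorem \ref{main}(2)}]
Since $U_\gamma M_\phi=M_{\phi\circ\gamma}U_\gamma$, (c) implies (b). Clearly (b) implies (a).

Let $0\neq T\in\VV(\Phi,\Psi)$. Choose a finite set of indices on which both families are nondegenerate. Apply the same generic matrix to the two subfamilies, to obtain nondegenerate $n$-tuples $\Phi_0,\Psi_0$ with $T\in\VV(\Phi_0,\Psi_0)$. By Theorems \ref{local} and \ref{realize}, there is an admissible $\gamma_0:\Omega'\to\Omega$ with $\Psi_0=\Phi_0\circ\gamma_0$.

The operator $T_1=U_{\gamma_0}^*T$ is a nonzero element of $\VV(\Phi_0)$. It satisfies $T_1M_{\phi_i}=M_{\psi_i\circ\gamma_0^{-1}}T_1$ for every $i\in I$. Choose $\gamma$ at which its coefficient is nonzero. By Proposition \ref{fourier}, $\psi_i=\phi_i\circ\gamma\circ\gamma_0$ for every $i$.
\end{proof}

\section{The excluded parameters on the unit ball}

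In this section $\HH=\HH^{(\lambda)}$ is the module on $\B_n$ with kernel $(1-\inner zw)^{-\lambda}$, $\lambda>0$. The parameters $1$, $n$ and $n+1$ give the Drury--Arveson, Hardy and Bergman modules. For $\lambda=1,\ldots,n$ the density vanishes, and for $\lambda=n+1$ its curvature does. So a different argument is needed.

\begin{defn}
A nondegenerate $n$-tuple $\Phi$ of multipliers is of \emph{finite type at} $w\in\C^n$ if $\sum_i(\phi_i-w_i)\HH$ has finite nonzero codimension in $\HH$.
\end{defn}

This is modelled on the hypotheses of Thomson and Cowen \cite{Th,C1}. Suppose that $\Phi$ is nondegenerate and holomorphic near $\ov{\B_n}$. The Taylor spectrum of the coordinate tuple is $\ov{\B_n}$, and its essential spectrum is $\partial\B_n$ \cite{GRS}. By the spectral mapping theorem \cite[Ch.~2]{EP}, $\Phi$ is of finite type at every point of $\Phi(\B_n)\setminus\Phi(\partial\B_n)$. This set is nonempty, since $\Phi(\partial\B_n)$ has measure zero.

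\begin{thm}\label{ball}
Let $n\geq2$ and $\lambda>0$, and let $\Phi,\Psi$ be of finite type at a common point. Then only finitely many $\gamma\in{\rm Aut}(\B_n)$ satisfy $\Psi=\Phi\circ\gamma$, and the corresponding operators $U_\gamma$ form a basis of $\VV(\Phi,\Psi)$.
\end{thm}

The codimension condition is preserved by unitary equivalence. So, when $\Phi$ is of finite type, the theorem also identifies all nondegenerate $\Psi$ with $\M_\Psi$ unitarily equivalent to $\M_\Phi$.

\begin{lem}\label{fibre}
Let $\Phi$ be of finite type at $w_0$. Every nonempty open set sufficiently close to $w_0$ contains a polydisc $W$ with the following properties. The set $\Phi^{-1}(W)$ is a nonempty finite union of sheets. For $w\in W$, the space $E_w=\bigcap_i\ker M^*_{\phi_i-w_i}$ is spanned by the $K_u$ with $\Phi(u)=w$.
\end{lem}

\begin{proof}
By semi-Fredholm theory, $\dim E_w\leq\dim E_{w_0}$ for $w$ near $w_0$. The space $E_w$ is invariant under the operators $M_{z_j}^*$, so it is the sum of their joint generalized eigenspaces.

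Let $\bar u$ be a joint eigenvalue. Then evaluation of polynomials at $u$ is bounded, so $\sum_m(\lambda)_m|u|^{2m}/m!<\infty$ and $u\in\B_n$. A generalized eigenvector represents a finite combination of derivatives at $u$. This functional annihilates the ideal generated by $\Phi-w$ in the local ring at $u$. Hence $\Phi(u)=w$, and if $u$ is regular the vector is a multiple of $K_u$. Conversely, the $K_u$ with $\Phi(u)=w$ are linearly independent elements of $E_w$.

So the fibre over $w_0$ is finite and nonempty, and therefore $\Phi(\B_n)$ contains a neighbourhood of $w_0$. The fibres over nearby points have bounded cardinality. In the given open set, choose a point with the largest number $d\geq1$ of regular preimages. A small polydisc $W$ about it has $d$ sheets. Any further component of $\Phi^{-1}(W)$ would contain a regular point, contradicting the choice of $d$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ball}}]
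Choose a polydisc $W$ as in Lemma \ref{fibre} for both $\Phi$ and $\Psi$. Fix sheets $V$ of $\Phi$ and $V'$ of $\Psi$ over $W$. An automorphism $\gamma$ with $\Psi=\Phi\circ\gamma$ is determined by the sheet $\gamma(V')$, so there are finitely many. Polynomial interpolation shows that the $U_\gamma$ are linearly independent. If $\lambda$ is not an integer, Theorem \ref{main} completes the proof. Assume from now on that $\lambda$ is an integer, and let $0\ne T\in\VV(\Phi,\Psi)$.

\emph{Step 1. The kernel of $T$ is rational.} The operators $T$ and $T^*$ carry the joint eigenspaces of one adjoint tuple into those of the other. Lemma \ref{fibre} therefore gives
\[
(Tf)(z)=\sum_ka_k(z)f(\rho_k(z))\quad(z\in V'),\qquad(T^*f)(u)=\sum_lb_l(u)f(\eta_l(u))\quad(u\in V).
\]
Here the $\rho_k$ map $V'$ biholomorphically onto distinct sheets of $\Phi$, with $\Phi\circ\rho_k=\Psi$. Likewise $\Psi\circ\eta_l=\Phi$. Taking interpolating polynomials for $f$ shows that $a_k$ and $b_l$ are holomorphic. We discard the terms which vanish identically.

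Put $R(z,v)=\inner{TK_{\bar v}}{K_z}$, a holomorphic function on $\B_n\times\B_n$. With $x\cdot v=\sum x_iv_i$, we have
\begin{equation}\label{func}
R(z,v)=\sum_k\frac{a_k(z)}{(1-\rho_k(z)\cdot v)^\lambda},\qquad R(z,v)=\sum_l\frac{\ov{b_l(\bar v)}}{\big(1-z\cdot\ov{\eta_l(\bar v)}\big)^\lambda}.
\end{equation}
The first formula holds for $z\in V'$ and the second for $\bar v\in V$. So $R$ is separately rational on a product of open sets. By Hurwitz's theorem \cite[Ch.~IX]{BoM} it is rational. Write $R=Q/P$ in lowest terms.

\emph{Step 2. Each $\rho_k$ is projective linear.} For generic $v$ the polynomials $P(\cdot,v)$ and $Q(\cdot,v)$ are coprime. So for generic $v$ with $\bar v\in V$, the second formula in \eqref{func} shows that $P(\cdot,v)$ is a product of affine functions. Among polynomials of bounded degree, such products form a closed algebraic set. Hence $P(\cdot,v)$ is a product of affine functions for every $v\in\C^n$.

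By the first formula, $P(z,v)=0$ whenever $z\in V'$, $a_k(z)\neq0$ and $\rho_k(z)\cdot v=1$. By continuity the condition $a_k(z)\neq0$ can be dropped. Let $O$ be a ball in $\rho_k(V')$. For each $v$ with $P(\cdot,v)\not\equiv0$, it follows that $\rho_k^{-1}$ maps $O\cap\{x:x\cdot v=1\}$ into a hyperplane. By continuity this holds for every hyperplane section of $O$. Since $\rho_k^{-1}$ is biholomorphic, it also maps sections by complex lines into complex lines. As $n\geq2$, the local fundamental theorem of projective geometry \cite{Sh} shows that $\rho_k$ is projective linear. The same argument for $T^*$ applies to $\eta_l$.

\emph{Step 3. The coefficients.} Write $1-\rho_k(z)\cdot v=\ell_k(z,v)/\ell_k(z,0)$, where $\ell_k$ is affine in each variable and has an invertible $(n+1)\times(n+1)$ coefficient matrix. The $\ell_k$ are irreducible and pairwise nonproportional. Treating the $\eta_l$ in the same way, we rewrite \eqref{func} as
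\[
R=\sum_kA_k(z)\,\ell_k(z,v)^{-\lambda}=\sum_lB_l(v)\,\ell'_l(z,v)^{-\lambda}.
\]
Evaluating at finitely many suitable $v$ and solving a linear system shows that the $A_k$ are rational. So are the $B_l$.

Comparing poles, each $\ell_k$ equals some $\ell'_l$ after rescaling, and $A_k(z)=B_l(v)$ on the hypersurface $\ell_k=0$. Thus $A_k$ is constant along a generic hyperplane through a generic point. Since $n\geq2$, its differential vanishes, and $A_k$ is a nonzero constant.

\emph{Step 4. Each $\rho_k$ is an automorphism.} Since $R$ has no poles in $\B_n\times\B_n$, no $\ell_k$ vanishes there. So $\rho_k$ is holomorphic on $\B_n$ and $|\rho_k|\leq1$. Being an open map, it sends $\B_n$ into $\B_n$. The same holds for the corresponding $\eta_l$. The identities $\Phi\circ\rho_k=\Psi$ and $\Psi\circ\eta_l=\Phi$ now hold on all of $\B_n$.

The injective map $\rho_k\circ\eta_l$ permutes the finite fibre of $\Phi$ over a point of $W$. Some power of it fixes a regular point, and is therefore the identity. Hence $\rho_k\in{\rm Aut}(\B_n)$. For an automorphism of the ball, $j_{\rho_k}$ is a constant multiple of the $(-\lambda)$-th power of its denominator $\ell_k(z,0)$. So $\ell_k^{-\lambda}$ is a multiple of the kernel of $U_{\rho_k}$, and $T$ is a linear combination of the $U_{\rho_k}$.
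\end{proof}

\section{Application to multiplication operators by proper maps}\label{last}

Let $\HH$ be of class (B), and let $\Phi:\Omega\to\Phi(\Omega)\subseteq\C^n$ be a proper holomorphic map whose components are multipliers. The group $G=G(\Phi)$ acts freely on a regular fibre. So $|G|$ divides the degree of $\Phi$, with equality exactly when $\Phi$ is factored by admissible automorphisms.

By Cartan's fixed point theorem, $G$ fixes a point $z_0$, and $|j_\gamma(z_0)|=1$ by \eqref{cocycle}. Normalizing $j_\gamma(z_0)=1$ makes $\gamma\mapsto U_{\gamma^{-1}}$ a unitary representation. For $\varrho\in\widehat G$ and $1\leq i\leq\deg\varrho$, let $\mathbb P_\varrho^{ii}$ be the image under this representation of the $i$-th diagonal matrix unit in the $\varrho$-block of $\C[G]$. These are the projections considered in \cite{BDGS}.

\begin{cor}\label{proper}
In this situation,
\[
\VV(\Phi)\cong\C[G]\cong\bigoplus_{\varrho\in\widehat G}M_{\deg\varrho}(\C).
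\]
Every minimal reducing submodule is unitarily equivalent to $\mathbb P_\varrho^{11}\HH$ for exactly one $\varrho$. Every orthogonal decomposition of $\HH$ into minimal reducing submodules has $\sum_\varrho\deg\varrho$ summands, and $\bigoplus_{\varrho,i}\mathbb P_\varrho^{ii}\HH$ is one such decomposition. The same conclusions hold on $\B_n$, $n\geq2$, for every $\lambda>0$ and every $\Phi$ of finite type.
\end{cor}

\begin{proof}
The isomorphism follows from Theorem \ref{main} or Theorem \ref{ball}. Minimal reducing submodules correspond to minimal projections of $\VV(\Phi)$. Two reducing submodules are unitarily equivalent exactly when their projections are equivalent in $\VV(\Phi)$.
\end{proof}

If $\Phi$ is a basic polynomial map of a finite pseudoreflection group preserving $\Omega$ and $K$, then $G(\Phi)$ is that group. For these modules the lower bound $\sum_\varrho\deg\varrho$ of \cite{BDGS} is therefore attained.

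\subsection{Example (Unit disc)}
Let $\HH^{(\lambda)}$ have kernel $(1-z\bar w)^{-\lambda}$, with $\lambda>0$ and $\lambda\neq1,2$. Every automorphism is admissible. Write $\varphi_\alpha(z)=(z-\alpha)/(1-\bar\alpha z)$.

\begin{enumerate}[leftmargin=*]
\item Let $B$ be a nonconstant finite Blaschke product. Let $k$ be the largest integer such that $B$ is a function of $\varphi_\alpha^k$ for some $\alpha\in\D$. Then $G(B)$ is cyclic of order $k$. So $M_B$ has exactly $k$ minimal reducing subspaces, namely
\[
\ov{\rm span}\,\big\{(1-\bar\alpha z)^{-\lambda}\varphi_\alpha^{\,j+km}:m\geq0\big\},\qquad0\leq j<k,
\]
and every reducing subspace is a sum of some of these. In \cite{BDGS} the cases treated are $B=\varphi_\alpha^k$ and, for even integers $\lambda$, products of degree two.

\item Let $\phi$ be any nonconstant multiplier. Then $G(\phi)$ is a Fuchsian group with noncompact quotient, hence a free product of cyclic groups. The cocycle can be removed by normalizing each generator. So $\VV(\phi)$ is the group von Neumann algebra of $G(\phi)$.

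\item Infinite groups occur for every $\lambda$. In the coordinate $\zeta=\log\frac{1+z}{1-z}$, the kernel is, up to a factor $j(\zeta)\ov{j(\zeta')}$,
\[
\Big(\cosh\frac{\zeta-\bar\zeta'}2\Big)^{-\lambda}=C_\lambda\int_{\mathbb R}e^{it(\zeta-\bar\zeta')}\,|\Gamma(\tfrac\lambda2+it)|^2\,dt .
\]
Multiplication by $\phi=e^{i\zeta}$ translates $t$ by one, and it is bounded by Stirling's formula. Here $G(\phi)\cong\mathbb Z$ and $\VV(\phi)\cong L^\infty(\mathbb T)$. So $M_\phi$ is reducible but has no minimal reducing subspace.

\item Both excluded parameters are true exceptions. For $\lambda=1$ we have $\VV(z^2)\cong M_2(\C)$, although $|G(z^2)|=2$. For $\lambda=2$, the product $z^2\varphi_\alpha$ with $\alpha\neq0$ has no symmetry, but it is reducible by \cite{DSZ}.
\end{enumerate}

\subsection{Example (Unit polydisc)}
Let $\HH$ have kernel $\prod_i(1-z_i\bar w_i)^{-\lambda_i}$, with $\lambda_i>0$ and $\lambda_i\neq1,2$. By \eqref{adm}, an automorphism is admissible exactly when the permutation underlying it preserves $(\lambda_1,\ldots,\lambda_n)$.

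Consider the proper map $(B_1(z_1),\ldots,B_n(z_n))$, and let $k_i$ be the integer attached to $B_i$ above. Then $G=\prod_i\mathbb Z_{k_i}$, and there are exactly $k_1\cdots k_n$ minimal joint reducing subspaces.

For the symmetrization map, $G$ is the stabilizer of $(\lambda_1,\ldots,\lambda_n)$ in $\mathfrak S_n$. If the $\lambda_i$ are distinct, the elementary symmetric polynomials act irreducibly.

\subsection{Example (Unit ball)}
Corollary \ref{proper} applies to the basic polynomial map of every finite unitary pseudoreflection group on $\B_n$, $n\geq2$, for every $\lambda>0$.

Nondegeneracy cannot be omitted from Theorem \ref{main}. Take $n=2$ and $\lambda=4$, so that $\HH$ is of class (B), and consider the single multiplier $\phi=z_1z_2$. For each $m\geq0$, the closed span of $\{z_1^m\phi^k:k\geq0\}$ reduces $M_\phi$. On it $M_\phi$ is a weighted shift with squared weights
\[
\frac{(m+k+1)(k+1)}{(m+2k+4)(m+2k+5)}.
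\]
For both $m=2$ and $m=3$ this equals $(k+1)/(4k+14)$. So $\VV(\phi)$ contains a partial isometry which takes $z_1^2$ to a nonzero multiple of $z_1^3$.

On the other hand, an automorphism fixing $\phi$ is a projective map which preserves the pole set of $\phi$, the hyperplane at infinity. It is therefore linear. So every operator in $\{U_\gamma:\gamma\in G(\phi)\}''$ preserves degrees, and this algebra is strictly smaller than $\VV(\phi)$.

\end{document}
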